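\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,boxed,noline]{algorithm2e}
\usepackage{hyperref}

\DontPrintSemicolon
\SetFuncSty{textsc}
\SetKwProg{Pro}{Procedure}{}{}
\SetKwFunction{Sparsify}{Sparsify}
\SetKwFunction{Toggle}{ToggleOnce}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mD}{\boldsymbol{D}}
\newcommand{\mF}{\boldsymbol{F}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mL}{\boldsymbol{L}}
\newcommand{\mM}{\boldsymbol{M}}
\newcommand{\mP}{\boldsymbol{P}}
\newcommand{\mS}{\boldsymbol{S}}
\newcommand{\mX}{\boldsymbol{X}}
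\newcommand{\mY}{\boldsymbol{Y}}
\newcommand{\mZ}{\boldsymbol{Z}}
\newcommand{\mDelta}{\boldsymbol{\Delta}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vf}{\boldsymbol{f}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}

\title{Eulerian Sparsifiers from One Step of a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sachdeva, Thudi and Zhao showed that a directed Eulerian graph with polynomially
bounded integer weights has an $\eps$-Eulerian sparsifier with
$O(n\eps^{-2}\log^2 n(\log\log n)^2+n\eps^{-4/3}\log^{8/3}n)$ edges, and that one
can be found in polynomial time. Their proof, and the later proofs of sharper
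bounds, rely on matrix discrepancy or on partitioning the graph into pieces of
small effective resistance diameter.

We give a short proof that needs neither. Randomly toggling short cycles, as in
the algorithm of Chu et al., already gives
$O(n\eps^{-2}\log n+n\eps^{-1}\log^2 n)$ edges, once effective resistance is
replaced by an edge score built from one step of a random walk. The only result
used without proof is the standard tail bound for a sum of matrices with random
signs. With known fast subroutines the same algorithm runs in time
$O(m^{1+\delta})$ for every constant $\delta>0$.
\end{abstract}

\section{Introduction}

A spectral sparsifier replaces a graph by a sparse reweighted subgraph with
nearly the same Laplacian. For undirected graphs, sampling edges by effective
resistance gives $O(n\eps^{-2}\log n)$ edges~\cite{SS11}, and the optimal number
is $\Theta(n\eps^{-2})$~\cite{BSS12}. Cohen et al.~\cite{CKPPRSV17} extended the
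notion to directed Eulerian graphs, where it is a basic tool for solving directed
Laplacian systems. An Eulerian graph $\vec G'$ is an \emph{$\eps$-Eulerian
sparsifier} of $\vec G$ if
\[
  \norm{\mL_G^{+/2}(\mL_{\vec G'}-\mL_{\vec G})\mL_G^{+/2}}\le\eps ,
\]
where $G$ is the undirected version of $\vec G$.

Independent sampling of edges destroys the balance between in-degrees and
out-degrees. Chu et al.~\cite{CGPSSW18} keep the balance by \emph{toggling} short
cycles: a coin flip decides whether the forward edges of a cycle are doubled and
the backward edges deleted, or the reverse. They obtained
$O(n\eps^{-2}\log^4 n)$ edges, and Sachdeva, Thudi and Zhao~\cite{STZ24} improved
the analysis to $O(n\eps^{-2}\log^3 n)$. The main theorem of~\cite{STZ24} is a
polynomial-time construction with
\begin{equation}\label{eq:stz}
  O\bigl(n\eps^{-2}\log^2 n\,(\log\log n)^2+n\eps^{-4/3}\log^{8/3}n\bigr)
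\end{equation}
edges. To reach it, they replace the coin flips by the partial colourings of
Bansal, Jiang and Meka~\cite{BJM23}, which rest on concentration inequalities
from free probability, and they carry fractionally coloured cycles from one round
to the next. We show that the coin flips are enough.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an $n$-vertex
Eulerian graph $\vec G$ with polynomially bounded integer weights and
$\eps\in(0,1)$, returns a reweighted subgraph with
\[
  O\bigl(n\eps^{-2}\log n+n\eps^{-1}\log^2 n\bigr)
\]
edges that is, with high probability, an $\eps$-Eulerian sparsifier of $\vec G$.
\end{theorem}

This bound is $O(n\eps^{-2}\log^2 n)$ for every $\eps$, so it is smaller than
even the first term of~\eqref{eq:stz}. The whole proof is in
Section~\ref{sec:proof}. Section~\ref{sec:impl} adds two implementations by
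standard methods. The second of them also implies the other result
of~\cite{STZ24}, that $O(n\eps^{-2}\log^3 n)$ edges can be achieved in time
$m^{1+\delta}$.

\begin{theorem}\label{thm:impl}
A sparsifier of the size given in Theorem~\ref{thm:main} can be computed
\textup{(a)} deterministically in polynomial time, and \textup{(b)} with high
probability in time $O(m^{1+\delta})$, for every constant $\delta>0$, where $m$
is the number of edges of $\vec G$.
\end{theorem}

\subsection{Related works}

\paragraph{Eulerian sparsification.}
Sharper bounds than ours are known, and our contribution is the proof.
Jambulapati, Sachdeva, Sidford, Tian and Zhao~\cite{JSSTZ25} partition the graph
into pieces of small effective resistance diameter and project random
reweightings onto the circulations of each piece. Together with~\cite{BJM23} this
gives $O(n\eps^{-2}\log n+n\eps^{-4/3}\log^{5/3}n)$ edges. Without discrepancy
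they obtain $O(n\eps^{-2}\log^2 n(\log\log n)^2)$ edges in nearly-linear time, by
taking many small random steps, showing that many weights become tiny, and
rounding those weights. Anand~\cite{Ana26} combines their partition with the
matrix small-ball theorem of Akbas and Sra~\cite{AS26} and gets
$O(n\eps^{-2}\log n)$ edges for the stronger singular-value approximation. Most
recently, Peng, Sachdeva, Zhang and Zhao~\cite{PSZZ26} construct \emph{nested}
effective resistance partitions, by repeatedly cutting along electrical level
sets. From these they derive the optimal bound $O(n\eps^{-2})$
using~\cite{AS26}, and $O(n\eps^{-2}\log n)$ edges in nearly-linear time using
sampling and electrical routing. Theorem~\ref{thm:main} matches the latter size
when $\eps\le1/\log n$. Its proof involves no clustering, no routing or rounding
of weights, and no partial colouring.

\paragraph{Sources of the argument.}
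The loop that toggles cycles, and Lemma~\ref{lem:cycles}, are
from~\cite{CGPSSW18}. As in~\cite{STZ24}, we compare the variance of a cycle with
the Laplacian of that cycle, and we negate all signs if that deletes more edges.
Subtracting a constant from a test vector on each piece is also the basis of the
variance bounds of~\cite{STZ24,JSSTZ25}. Ahmadinejad et al.~\cite{APPSV23}
toggled cycles of arbitrary length inside expanders; the first term of our score
behaves like their setting. Lowering the weights of heavy edges to a threshold
appears, in a different form, in~\cite{PSZZ26}.

\paragraph{Resistances and degrees.}
In many graphs of large degree, the effective resistance between $u$ and $v$ is
close to $1/d_u+1/d_v$. Von Luxburg, Radl and Hein~\cite{LRH10} proved this for
well-connected graphs. Nachmias and Peres~\cite{NP20} used variants of Foster's
theorem to prove it for typical nearby pairs in any simple regular graph of large
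degree. Our score is suggested by this phenomenon. The new steps are the cap in
Lemma~\ref{lem:cap}, which brings it to arbitrary weights, and its use to control
cycles in Lemma~\ref{lem:score}.

\subsection{Technical overview}

The variance of toggling a cycle $C$ is governed by how much a vector $\vx$ of
unit Laplacian energy can vary on $C$, that is, by
$\min_\gamma\sum_{u\in C}(x_u-\gamma)^2$. Suppose that the graph is simple,
unweighted and $d$-regular, and that $C$ has length $\ell=O(\log n)$. A typical
edge has resistance $O(1/d)$. Bounding each term separately by resistances gives
$O(\ell^2/d)$, and the factor $\ell^2$ is the loss in the analysis of toggling
in~\cite{STZ24}.

We instead write $\vx=(\vx-\mP\vx)+\mP\vx$, where $\mP$ is the random walk
matrix. The first part has squared norm at most $2/d$ on the \emph{whole graph},
so for it the length of $C$ does not matter. The second part is very smooth.
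Foster's theorem says that the resistances of all edges sum to at most $n$. The
corresponding sum for $\mP\vx$ is at most $\Tr(\mP^2)=n/d$, so across a typical
edge $\mP\vx$ changes by $O(1/d)$ rather than $O(1/\sqrt d)$. The triangle
inequality along $C$ now gives the bound $O(1/d+\ell^3/d^2)$, in which the length
of the cycle affects only the term of lower order in $d$. Matrix concentration
then allows us to continue until
$d\approx\eps^{-2}\log n+\eps^{-1}\log^2 n$.

In a weighted graph $\Tr(\mP^2)$ may be of order $n$, for instance when a
matching carries most of the weight. We therefore leave the $k$ heaviest edges at
each vertex untouched, and define the walk after capping their weights. This
gives $\Tr(\mP^2)\le2n/k$ for every graph.

\section{Preliminaries}

\paragraph{General notation.}
We assume $n\ge2$ and write $\log$ for $\log_2$. An event holds \emph{with high
probability} if its failure probability can be made at most $n^{-\beta}$, for any
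prescribed constant $\beta$, by adjusting the hidden constants.

\paragraph{Linear algebra.}
The standard basis vectors are $\ve_u$, and $\vb_e=\ve_u-\ve_v$ for an edge
$e=(u,v)$. For a positive semidefinite matrix $\mL$ we write
$\norm{\vx}_{\mL}^2=\vx^\top\mL\vx$, and $\mL^{+/2}$ is the square root of the
pseudoinverse $\mL^+$. If $\mDelta$ and $\mDelta^\top$ vanish on $\ker\mL$, then
\begin{equation}\label{eq:bilinear}
  \norm{\mL^{+/2}\mDelta\mL^{+/2}}\le\eps
  \quad\Longleftrightarrow\quad
  |\vy^\top\mDelta\vx|\le\eps\norm{\vx}_{\mL}\norm{\vy}_{\mL}
  \ \text{ for all }\vx,\vy .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{Tro12}}]\label{thm:tropp}
Let $\mX_i$ be finitely many fixed real $n\times n$ matrices with
$\sum_i\mX_i\mX_i^\top\preceq\sigma^2\mI$ and
$\sum_i\mX_i^\top\mX_i\preceq\sigma^2\mI$, and let $s_i\in\{\pm1\}$ be
independent and uniform. Then
$\Pr\left[\norm{\sum_i s_i\mX_i}\ge t\right]\le2n\,e^{-t^2/(2\sigma^2)}$ for all
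$t\ge0$.
\end{theorem}

\paragraph{Graphs and Laplacians.}
For a directed multigraph $\vec H$ with weights $w_e$, let
\[
  \mL_{\vec H}=\sum_{e=(u,v)}w_e\vb_e\ve_u^\top,
  \qquad
  \mL_H=\frac12\sum_e w_e\vb_e\vb_e^\top .
\]
The second matrix is the Laplacian of the undirected graph $H$ obtained by
forgetting directions and halving weights. The graph $\vec H$ is Eulerian if and
only if $\mL_{\vec H}\vone=\vzero$.

In the input $\vec G$ we drop self-loops and merge parallel edges of the same
direction. The weights are then positive integers bounded by some $U=n^{O(1)}$.
We regard $G$ as a simple graph with weights $a_{uv}=(w_{uv}+w_{vu})/2$.

\section{Eulerian sparsification via smoothed resistances}\label{sec:proof}

\begin{definition}
An \emph{$(\hat m,\ell)$-short cycle decomposition} of an undirected multigraph
is a family of edge-disjoint cycles of length at most $\ell$ that covers all but
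at most $\hat m$ edges. Two parallel edges count as a cycle.
\end{definition}

\begin{lemma}[\cite{CGPSSW18}]\label{lem:cycles}
A $(2n,2\lceil\log n\rceil)$-short cycle decomposition of a loopless $n$-vertex
multigraph can be found in polynomial time.
\end{lemma}
\begin{proof}
If some vertex has degree at most $2$, delete it and leave its edges uncovered.
Otherwise, with $r=\lceil\log n\rceil$, at least $3\cdot2^{r-1}>n$
non-backtracking walks of length $r$ leave any given vertex. Two of them have the
same endpoint, so a shortest cycle has length at most $2r$. Remove it and repeat.
\end{proof}

Fix a routine that computes such decompositions with $\hat m=O(n\log n)$ and
$\ell=O(\log n)$, for example the one above.

\paragraph{Toggling.}
Suppose that some directed edges of a common weight $w$ form a cycle $C$ when
their directions are ignored. Traverse $C$, and let $\chi_e=1$ if $e$ points
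forward and $\chi_e=-1$ otherwise. To \emph{toggle $C$ with sign} $s\in\{\pm1\}$
is to multiply the weight of each $e\in C$ by $1+s\chi_e\in\{0,2\}$, deleting the
edges whose weight becomes zero. This adds $s\mF_C$ to the directed Laplacian,
where
\[
  \mF_C=w\sum_{e=(u,v)\in C}\chi_e\vb_e\ve_u^\top .
\]
The sum $\sum_{e=(u,v)\in C}\chi_e(f_u-f_v)$ telescopes to zero for every vector
$\vf$. Taking $f_u=y_u$ and $f_u=x_uy_u$ shows that for all $\vx,\vy$ and every
real $\gamma$,
\begin{equation}\label{eq:parts}
\begin{aligned}
  \vy^\top\mF_C\vx&=\phantom{-}w\sum_{e=(u,v)\in C}\chi_e(y_u-y_v)(x_u-\gamma),\\
  \vx^\top\mF_C\vy&=-w\sum_{e=(u,v)\in C}\chi_e(y_u-y_v)(x_v-\gamma).
\end{aligned}
\end{equation}
Hence $\mF_C$ and $\mF_C^\top$ vanish on vectors that are constant on $C$. In
particular, toggling preserves $\mL_{\vec H}\vone$. Averaging the two lines with
$\vy=\vx$ gives $\vx^\top\mF_C\vx=\frac w2\sum_{e\in C}\chi_e(\vb_e^\top\vx)^2$,
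so toggling changes $\vx^\top\mL_H\vx$ by exactly $s\,\vx^\top\mF_C\vx$.

\paragraph{Scores.}
Set $k=\lceil\eps^{-1}\log^2 n\rceil$. Let $t_u$ be the $k$th largest weight of
an edge of $G$ at $u$, or $0$ if $u$ has fewer than $k$ neighbours. Call an edge
$uv$ of $G$ \emph{heavy} if $a_{uv}>\min\{t_u,t_v\}$ and \emph{light} otherwise,
and use the same words for the directed edges between $u$ and $v$. The
\emph{capped graph} $K$ has weights
\[
  c_{uv}=\min\{a_{uv},\,t_u+t_v\}.
\]
Thus $\mL_K\preceq\mL_G$, and every light edge has the same weight in $K$ as in
$G$. We discard the isolated vertices of $K$, which meet no light edge, and pad
matrices with zeros when comparing them with $\mL_G$. Write $\mL_K=\mD-\mA$,
where $\mD$ is the diagonal matrix of degrees $d_u=\sum_v c_{uv}$. Define
\[
  \mP=\mD^{-1}\mA,\qquad
  \mM=\mD^{-1}+\ell^3\,\mP\mL_K^+\mP^\top,\qquad
  \tau=n+\frac{2n\ell^3}{k}.
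\]
The \emph{smoothed resistance} $r_e$ and the \emph{score} $\rho_e$ of a light
edge $e=(u,v)$ are
\[
  r_e=\vb_e^\top\mP\mL_K^+\mP^\top\vb_e,
  \qquad
  \rho_e=\vb_e^\top\mM\vb_e=\frac1{d_u}+\frac1{d_v}+\ell^3r_e .
\]
They depend only on the endpoints of $e$ and are computed once, from the input.
For a cycle $C$ of light edges, let $\rho_C=\max_{e\in C}\rho_e$.

Algorithm~\ref{alg:main} gives the construction. Its stopping threshold is
$m_\star=\kappa(\hat m+\eps^{-2}\tau)\log n$, where $\kappa$ is a sufficiently
large constant.

\begin{algorithm}[ht]
\caption{Sparsification by toggling cycles of low score}\label{alg:main}
\Pro{\Sparsify{$\vec G,\eps$}}{
  Compute the scores of the light edges.\;
  Let $\vec H$ consist of the light edges of $\vec G$, each split into parallel
  edges whose weights are distinct powers of two.\;
  \lWhile{$\vec H$ has more than $m_\star$ edges}{$\vec H\gets$ \Toggle{$\vec H$}}
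  \Return{$\vec H$ together with the heavy edges of $\vec G$, with parallel edges merged.}\;
}
\BlankLine
\Pro{\Toggle{$\vec H$}}{
  Among the $m_H$ edges of $\vec H$, select the $\lceil m_H/2\rceil$ with the
  smallest $w_e\rho_e$.\;
  Group the selected edges by weight, and find an $(\hat m,\ell)$-short cycle
  decomposition of each group.\;
  Draw an independent uniform sign $s_C$ for each cycle $C$.\;
  If these signs would delete fewer than half of the edges on the cycles, negate
  them all.\;
  \Return{$\vec H$ with each cycle $C$ toggled with sign $s_C$.}\;
}
\end{algorithm}

The analysis begins with the effect of the cap.

\begin{lemma}\label{lem:cap}
$G$ has at most $nk$ heavy edges, and $\Tr(\mP^2)\le2n/k$.
\end{lemma}
\begin{proof}
Fewer than $k$ edges at $u$ have weight above $t_u$, which gives the first claim.
If $t_u>0$, then at least $k$ edges at $u$ have $c_{uv}\ge t_u$. So $d_u\ge kt_u$
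for every $u$, and $c_{uv}\le t_u+t_v\le(d_u+d_v)/k$. Summing over ordered pairs,
\[
  \Tr(\mP^2)=\sum_{u,v}\frac{c_{uv}^2}{d_ud_v}
  \le\frac1k\sum_{u,v}c_{uv}\Bigl(\frac1{d_u}+\frac1{d_v}\Bigr)\le\frac{2n}k .
  \qedhere
\]
\end{proof}

The next lemma is the heart of the proof. It says that the scores are small in
total, and that they control the variation of a vector on a short cycle.

\begin{lemma}\label{lem:score}
\textup{(i)} $\Tr(\mL_K\mM)\le\tau$.
\textup{(ii)} For every cycle $C$ of at most $\ell$ light edges and every vector
$\vx$, there is a real $\gamma$ with
\[
  \sum_{u\in V(C)}(x_u-\gamma)^2\le6\rho_C\norm{\vx}_{\mL_K}^2 .
\]
\end{lemma}
\begin{proof}
Since $\mP=\mI-\mD^{-1}\mL_K$, we have $\mP^\top\mL_K=\mL_K\mP$, and $\mP$ fixes
every vector in $\ker\mL_K$.

(i) Let $\mPi=\mI-\mL_K^+\mL_K$ be the orthogonal projection onto $\ker\mL_K$.
Then
\[
  \Tr(\mL_K\mP\mL_K^+\mP^\top)=\Tr(\mL_K\mP^2\mL_K^+)
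  =\Tr\bigl(\mP^2(\mI-\mPi)\bigr)=\Tr(\mP^2)-\Tr(\mPi)\le\frac{2n}k
\]
by Lemma~\ref{lem:cap}. Also $\Tr(\mL_K\mD^{-1})\le n$.

(ii) Let $\vz=\mP\vx$ and $\vh=\vx-\vz$. Then
$h_u=\sum_v(c_{uv}/d_u)(x_u-x_v)$, so convexity gives
$d_uh_u^2\le\sum_v c_{uv}(x_u-x_v)^2$. Every vertex of $C$ has $1/d_u\le\rho_C$,
and therefore
\[
  \sum_{u\in V(C)}h_u^2\le\rho_C\sum_u d_uh_u^2\le2\rho_C\norm{\vx}_{\mL_K}^2 .
\]
A light edge $e$ is an edge of $K$, so $\vb_e$ is orthogonal to $\ker\mL_K$. As
$\mP$ fixes this kernel, so is $\mP^\top\vb_e$. By Cauchy--Schwarz,
\begin{equation}\label{eq:smooth}
  |\vb_e^\top\mP\vx|\le\sqrt{r_e}\,\norm{\vx}_{\mL_K}.
\end{equation}
Let $\gamma$ be the value of $\vz$ at one vertex of $C$. Each $e\in C$ has
$r_e\le\rho_C/\ell^3$, so summing~\eqref{eq:smooth} along the cycle gives
$|z_u-\gamma|\le\sqrt{\rho_C/\ell}\,\norm{\vx}_{\mL_K}$ for all $u\in V(C)$.
Hence $\sum_{u\in V(C)}(z_u-\gamma)^2\le\rho_C\norm{\vx}_{\mL_K}^2$. Finally,
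$(x_u-\gamma)^2\le2h_u^2+2(z_u-\gamma)^2$.
\end{proof}

This gives the variance of a single cycle.

\begin{lemma}\label{lem:variance}
Let $C$ be a cycle of at most $\ell$ light edges of common weight $w$. Put
$\mL_C=\frac w2\sum_{e\in C}\vb_e\vb_e^\top$ and
$\mX_C=\mL_K^{+/2}\mF_C\mL_K^{+/2}$. Then both $\mX_C\mX_C^\top$ and
$\mX_C^\top\mX_C$ are at most $24\,w\rho_C\,\mL_K^{+/2}\mL_C\mL_K^{+/2}$ in the
Loewner order.
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz to each line of~\eqref{eq:parts}, with $\gamma$ from
Lemma~\ref{lem:score}(ii). Each vertex lies on at most two edges of $C$, so both
$(\vy^\top\mF_C\vx)^2$ and $(\vx^\top\mF_C\vy)^2$ are at most
\[
  w^2\sum_{e\in C}(\vb_e^\top\vy)^2\cdot2\sum_{u\in V(C)}(x_u-\gamma)^2
  \le24\,w\rho_C\norm{\vy}_{\mL_C}^2\norm{\vx}_{\mL_K}^2 .
\]
Substitute $\vx=\mL_K^{+/2}\vx'$ and $\vy=\mL_K^{+/2}\vy'$, and maximize over
unit vectors $\vx'$. The two left-hand sides become $\|\mX_C^\top\vy'\|^2$ and
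$\|\mX_C\vy'\|^2$, while $\norm{\vx}_{\mL_K}\le1$.
\end{proof}

We can now analyze one round.

\begin{lemma}\label{lem:round}
Let $\vec H$ have $m_H\ge4q\hat m$ edges, all light, with at most $q$ distinct
weights. Then \Toggle returns a graph $\vec H'$ with at most $\frac78m_H$ edges.
If $\mL_H\preceq2\mL_K$, then with high probability
\[
  \norm{\mL_K^{+/2}(\mL_{\vec H'}-\mL_{\vec H})\mL_K^{+/2}}
  =O\Bigl(\sqrt{\tau\log n/m_H}\Bigr).
\]
\end{lemma}
\begin{proof}
The cycles cover at least $m_H/2-q\hat m\ge m_H/4$ edges. Each of these is
deleted by exactly one of the sign vectors $(s_C)$ and $(-s_C)$, so the algorithm
deletes at least $m_H/8$ edges.

If $\mL_H\preceq2\mL_K$, then $\sum_e w_e\rho_e=2\Tr(\mL_H\mM)\le4\tau$, by
Lemma~\ref{lem:score}(i) and $\mM\succeq0$. Every selected edge therefore has
$w_e\rho_e\le8\tau/m_H$. The cycles are edge-disjoint, so
$\sum_C\mL_C\preceq\mL_H\preceq2\mL_K$. By Lemma~\ref{lem:variance}, both
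$\sum_C\mX_C\mX_C^\top$ and $\sum_C\mX_C^\top\mX_C$ are at most $\sigma^2\mI$,
where $\sigma^2=384\tau/m_H$. The norm to be bounded is
$\norm{\sum_C s_C\mX_C}$, and negating all signs does not change it.
Theorem~\ref{thm:tropp} shows that it is $O(\sigma\sqrt{\log n})$ with high
probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Size and time.} Let $\vec H_0$ be the initial $\vec H$. It has at most
$m_0=n^2(1+\log U)$ edges. Put $T=\lceil\log_{8/7}m_0\rceil=O(\log n)$. During
the first $T$ rounds every weight is a power of two between $1$ and $2^TU$, so
there are at most $q=O(\log n)$ distinct weights. For large $\kappa$ we have
$m_\star\ge4q\hat m$. By Lemma~\ref{lem:round}, each of these rounds multiplies
the number of edges by at most $\frac78$, so the loop ends within $T$ rounds. The
running time is thus polynomial. Since $\tau=O(n+\eps n\log n)$, the number of
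edges in the output $\vec G'$ is at most
\[
  2nk+m_\star=O\bigl(n\eps^{-2}\log n+n\eps^{-1}\log^2 n\bigr).
\]

\emph{Error.} The edge counts at the starts of the rounds exceed $m_\star$ and
decrease geometrically. So the error bounds of Lemma~\ref{lem:round} sum to
$O(\sqrt{\tau\log n/m_\star})$, which is at most $\eps$ for large $\kappa$.
Suppose that all rounds so far have met their bounds, and let
$\mDelta=\mL_{\vec H}-\mL_{\vec H_0}$ for the current $\vec H$. This is a signed
sum of matrices $\mF_C$. Vectors in $\ker\mL_K$ are constant on each such $C$, so
$\mDelta$ and $\mDelta^\top$ vanish on $\ker\mL_K$. The triangle inequality
and~\eqref{eq:bilinear} give
\begin{equation}\label{eq:invariant}
  |\vy^\top\mDelta\vx|\le\eps\norm{\vx}_{\mL_K}\norm{\vy}_{\mL_K}
  \quad\text{for all }\vx,\vy .
\end{equation}
Light edges keep their weights in $K$, so $\mL_{H_0}\preceq\mL_K$, and
\[
  \vx^\top\mL_H\vx=\vx^\top\mL_{H_0}\vx+\vx^\top\mDelta\vx\le2\,\vx^\top\mL_K\vx .
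\]
Hence Lemma~\ref{lem:round} applies to the next round as well. By induction and a
union bound over at most $T$ rounds, \eqref{eq:invariant} holds at the end with
high probability. At that point $\mL_{\vec G'}-\mL_{\vec G}=\mDelta$. The graph
$\vec G'$ is Eulerian because $\mDelta\vone=\vzero$. Since $\mL_K\preceq\mL_G$,
inequality~\eqref{eq:invariant} also holds with $\mL_G$ in place of $\mL_K$,
which gives $\|\mL_G^{+/2}\mDelta\mL_G^{+/2}\|\le\eps$.
\end{proof}

\section{Deterministic and fast implementations}\label{sec:impl}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:impl}(a)]
Randomness enters only through the signs in Lemma~\ref{lem:round}. We choose them
with a pessimistic estimator, in the manner of Wigderson and Xiao~\cite{WX08}.
List the cycles as $C_1,\dots,C_N$ and let
\[
  \mY_i=\begin{pmatrix}0&\mX_{C_i}\\ \mX_{C_i}^\top&0\end{pmatrix},\qquad
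  \theta=\frac{\sqrt{\ln n}}{\sigma},\qquad
  \Phi_i=\Tr\exp\Bigl(\theta\sum_{j\le i}s_j\mY_j
     +\frac{\theta^2}2\sum_{j>i}\mY_j^2\Bigr).
\]
For a fixed symmetric matrix $\mS$ and a random symmetric matrix $\mZ$, we have
$\mathbb E\Tr\exp(\mS+\mZ)\le\Tr\exp(\mS+\ln\mathbb E\,e^{\mZ})$
\cite[Corollary 3.3]{Tro12}. Since
$\ln\cosh(\theta\mY_i)\preceq\theta^2\mY_i^2/2$, one of the two choices of $s_i$
gives $\Phi_i\le\Phi_{i-1}$. The exponents have polynomially bounded norm, so we
can estimate both candidates within a factor $1+1/N$ in polynomial time, and we
take the smaller estimate. As $\sum_j\mY_j^2\preceq\sigma^2\mI$, this yields
\[
  \exp\Bigl(\theta\Bigl\|\sum_i s_i\mX_{C_i}\Bigr\|\Bigr)
  \le\Phi_N\le e^2\Phi_0\le2e^2n^{3/2}.
\]
So the norm is $O(\sigma\sqrt{\log n})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impl}(b)]
We may assume that there are no isolated vertices, so $n\le m$. For every
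constant $\delta>0$, Parter and Yogev~\cite[Theorem 2]{PY19} compute an
$(O(n\log n),O(\log n))$-short cycle decomposition of an $m$-edge graph in time
$O(mn^{\delta})$, with high probability. We call their routine $O(\log^2 n)$
times, on graphs with $O(m\log n)$ edges, after pairing parallel edges into
cycles of length two.

It remains to compute the scores. Estimates within a factor $2$ suffice, since
they weaken the bound $w_e\rho_e\le8\tau/m_H$ in Lemma~\ref{lem:round} by a
factor of at most $4$. We follow Spielman and Srivastava~\cite{SS11}. Let $\mB$
have a row $\sqrt{c_e}\,\vb_e^\top$ for each edge of $K$, so that
$r_e=\|\mB\mL_K^+\mP^\top\vb_e\|^2$. Take $J=O(\log n)$ independent uniform
vectors $\vg_j\in\{\pm J^{-1/2}\}^{E(K)}$ and let
$\vy_j=\mL_K^+\mB^\top\vg_j$. By the Johnson--Lindenstrauss lemma~\cite{Ach03},
with high probability the vector $(\vb_e^\top\mP\vy_j)_{j\le J}$ has length
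$(1\pm0.1)\sqrt{r_e}$ for every light $e$. A Laplacian solver~\cite{ST14} finds,
in time $m\log^{O(1)}n$ and with high probability, vectors $\tilde\vy_j$ with
\[
  \|\tilde\vy_j-\vy_j\|_{\mL_K}\le\frac{\|\vy_j\|_{\mL_K}}{10n}
  \le\frac{\|\vg_j\|}{10n}.
\]
Since $\sum_j\|\vg_j\|^2\le n^2$, inequality~\eqref{eq:smooth} shows that using
$\tilde\vy_j$ in place of $\vy_j$ changes that length by at most
$0.1\sqrt{r_e}$. So we obtain every $r_e$, and hence every score, within a factor
$2$. All other steps take nearly-linear time. Running with $\delta/2$ in place of
$\delta$ absorbs the logarithmic factors.
\end{proof}

\end{document}
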